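# Planar Graphs Need Layered Treewidth 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every planar graph has layered treewidth at most 3 [Dujmović, Morin, and Wood, 2017]. We show that this bound is optimal, even for planar graphs of maximum degree 6. To handle all layerings at once, we exhibit planar triangulations of diameter at most $D$ and treewidth at least $\lfloor 9D/4\rfloor$. The same triangulations show that the maximum treewidth of a planar graph of radius $r$ is exactly $3r$ for every $r\ge 1$. Hence, the factor 3 in the 1984 bound of Robertson and Seymour cannot be lowered. This answers a question recently highlighted by Cames van Batenburg et al.

## 1 Introduction

Planar graphs can have large treewidth, but their shallow parts cannot. Robertson and Seymour [11] showed that a planar graph of radius $r$ has treewidth at most $3r+1$, see also Eppstein [6]. Bounds of this kind underlie Baker's approximation schemes [1] and several proofs of the planar grid minor theorem [3, 7]. They also limit the parameter $k$ in the *planar quasi-$k$-trees* of Merker, Schneider, and Ueckerdt [10], whose subgraphs are, for $k\ge3$, exactly the planar graphs of treewidth at most $k$.

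Dujmović, Morin, and Wood [5] turned the radius bound into a statement about all planar graphs. They showed that every planar graph has a layering and a tree decomposition such that each bag contains at most three vertices of each layer. That is, planar graphs have *layered treewidth* at most 3. This result led to the product structure theorem [4].

In both bounds, the number 3 arises because a bag consists of three paths of a breadth-first search tree. One may hope that a better decomposition, or a better layering, avoids this cost. For example, Cames van Batenburg, Claus, Joret, Petit, Raymond, and Robinson [3] prove that planar graphs without a $t\times t$ grid minor have treewidth at most $4t+4$. They expect that improving the factor 4 within their framework requires a bound of $(3-\varepsilon)r+O(1)$ for planar graphs of radius $r$. To their knowledge, the existence of such a bound has been open since 1984.

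**Our Contribution.** We show that the number 3 is optimal in both settings.

The closest earlier result is due to Kammer and Tholey [9], who construct $r$-outerplanar graphs of treewidth $3r-1$, matching an upper bound of Bodlaender [2]. Adding a vertex in the outer face and suitable edges in the inner faces yields planar graphs of radius at most $r$. Thus, our radius bound can, up to an additive 1, also be extracted from their work.

However, a graph of radius $r$ may have a layering with $2r+1$ layers, and a bag of size $3r+1$ then needs only two vertices per layer. So an example for the radius does not by itself determine the layered treewidth. We close this gap with graphs whose treewidth is substantially larger than twice their *diameter*. We are not aware of an earlier planar graph shown to have layered treewidth 3.

The graphs are triangular grids with one additional vertex, and the proofs are elementary. The lower bound on their treewidth is a folklore consequence of the fact that the board game Y cannot end in a draw. The new point is the comparison of this lower bound with their distances.

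**Organization of the Paper and Results.** After fixing notation in Section 1.1, we define the graphs and bound their treewidth in Section 2. In Section 3 we bound their radius and diameter, which gives the following two theorems.

**Theorem 1.1.** *For every $r\ge 1$, the maximum treewidth of a planar graph of radius $r$ is exactly $3r$.*

**Theorem 1.2.** *For every $D\ge 1$, there is a planar triangulation of diameter at most $D$ and treewidth at least $\lfloor 9D/4\rfloor$.*

In Section 4 we deduce our main result.

**Theorem 1.3.** *The maximum layered treewidth of a planar graph is exactly 3. It is attained by a triangulation on 172 vertices, and by infinitely many planar graphs of maximum degree 6.*

Theorems 1.1 and 1.3 are exact. We do not determine the best constant in Theorem 1.2, and we return to this in Section 5.

### 1.1 Preliminaries

Graphs are finite and simple. In a connected graph $G$, we write $\operatorname{dist}_G(u,v)$ for the length of a shortest $u$–$v$ path. The *diameter* of $G$ is $\max_{u,v}\operatorname{dist}_G(u,v)$, and its *radius* is $\min_u\max_v\operatorname{dist}_G(u,v)$. A set of vertices is *connected* if it induces a connected subgraph.

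**Treewidth.** A *tree decomposition* of $G$ assigns a set of vertices, called a *bag*, to each node of a tree. For every vertex, the bags containing it must form a non-empty subtree, and every edge must have both ends in a common bag. The *treewidth* $\operatorname{tw}(G)$ is the least $k$ such that $G$ has a tree decomposition with bags of size at most $k+1$.

A *bramble* is a family of non-empty connected sets, any two of which intersect or are joined by an edge. We use the easy direction of the duality theorem of Seymour and Thomas.

**Lemma 1.4** (Seymour and Thomas [12]). *For every bramble $\mathcal B$ and every tree decomposition of a graph, some bag intersects all members of $\mathcal B$.*

**Layerings.** A *layering* of $G$ is a map $\lambda\colon V(G)\to\mathbb Z$ with $|\lambda(u)-\lambda(v)|\le 1$ for every edge $uv$. Its *layers* are the non-empty sets $\lambda^{-1}(i)$. The *layered treewidth* of $G$ is the least $c$ for which $G$ has a layering and a tree decomposition such that each bag contains at most $c$ vertices of each layer.

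Both upper bounds that we need come from the following known construction.

**Lemma 1.5** (Eppstein [6], see also [5]). *Let $G$ be a plane triangulation with a rooted spanning tree. For each vertex $v$, let $P_v$ be the vertex set of the tree path from $v$ to the root. Then the sets $P_a\cup P_b\cup P_c$, taken over all faces $abc$, are the bags of a tree decomposition of $G$.*

For a breadth-first search tree, each $P_v$ contains at most one vertex at each distance from the root. Moreover, every planar graph on at least three vertices is a spanning subgraph of a triangulation, and adding edges does not increase distances. Hence, planar graphs have layered treewidth at most 3. If all vertices are within distance $r$ of the root, then each bag has at most $3r+1$ vertices. Thus, planar graphs of radius $r$ have treewidth at most $3r$.

## 2 Triangular Grids with an Apex

**Definition 2.1.** For $s\ge1$, the *triangular grid* $T_s$ has vertex set
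$$\{(x_1,x_2,x_3)\in\mathbb Z_{\ge0}^3 : x_1+x_2+x_3=s\}.$$
Two vertices are adjacent if one arises from the other by increasing one coordinate by 1 and decreasing another by 1. For $i\in\{1,2,3\}$, the *side* $S_i$ consists of the vertices with $x_i=0$. The graph $G_s$ arises from $T_s$ by adding a vertex $z$, the *apex*, adjacent to all vertices of $S_1\cup S_2\cup S_3$.

We embed $T_s$ as a large triangle subdivided into $s^2$ small ones. Its outer cycle consists of the $3s$ vertices on the sides. Placing $z$ in the outer face shows that $G_s$ is a planar triangulation on $\binom{s+2}{2}+1$ vertices.

A *connector* is a connected set in $T_s$ that meets all three sides. The next three lemmas are known, and we include their proofs to keep the paper self-contained. The use of Sperner's lemma below follows Hochberg, McDiarmid, and Saks [8].

**Lemma 2.2.** *Every connector has at least $s+1$ vertices.*

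*Proof.* Let $A$ be a connector. Choose a spanning tree of $T_s[A]$ and vertices $a_i\in A\cap S_i$, not necessarily distinct. Let $x$ be the median of $a_1,a_2,a_3$ in this tree, so that the tree paths from $x$ to $a_1,a_2,a_3$ pairwise share only $x$.

Along the path from $x$ to $a_i$, the $i$-th coordinate goes from $x_i$ to 0 and changes by at most 1 per edge. So this path has at least $x_i$ edges. It follows that $|A|\ge 1+x_1+x_2+x_3=s+1$. ∎

**Lemma 2.3.** *Any two connectors intersect.*

*Proof.* In the outer face of $T_s$, add vertices $u_1,u_2,u_3$, where $u_i$ is adjacent to all of $S_i$. Then add a vertex $w$ adjacent to $u_1,u_2,u_3$. The resulting graph is planar.

If $A$ and $B$ were disjoint connectors, then contracting each of them to a single vertex would give a $K_{3,3}$-minor, with $A,B,w$ on one side and $u_1,u_2,u_3$ on the other. ∎

**Lemma 2.4.** *For every $X\subseteq V(T_s)$, one of $X$ and $V(T_s)\setminus X$ contains a connector.*

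*Proof.* Suppose not. For each vertex $v$, let $C(v)$ be the component of $T_s[X]$ or of $T_s-X$ that contains $v$. By assumption, $C(v)$ misses some side. Label $v$ with the smallest $i$ such that $C(v)$ misses $S_i$.

No vertex of $S_i$ has label $i$. Hence, by Sperner's lemma [13], some small triangle has three different labels. Two of its vertices both lie in $X$ or both lie outside $X$. Being adjacent, they belong to the same component and thus have the same label, a contradiction. ∎

**Lemma 2.5.** *For every $s\ge1$, we have $\operatorname{tw}(G_s)\ge s+1$.*

*Proof.* Let $\mathcal B$ consist of all connectors together with the set $\{z\}$. Every connector contains a neighbor of $z$, so $\mathcal B$ is a bramble by Lemma 2.3. By Lemma 1.4, every tree decomposition of $G_s$ has a bag $X$ that intersects all members of $\mathcal B$.

In particular, $z\in X$, and $V(T_s)\setminus X$ contains no connector. By Lemma 2.4, the set $X\setminus\{z\}$ contains a connector, which has at least $s+1$ vertices by Lemma 2.2. Therefore $|X|\ge s+2$. ∎

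## 3 Radius and Diameter

The *depth* of a vertex $x\in V(T_s)$ is $h(x)=\min\{x_1,x_2,x_3\}$. Note that $h(x)\le\lfloor s/3\rfloor$. By repeatedly decreasing a smallest coordinate, we reach a side from $x$ in $h(x)$ steps. Hence,
$$\operatorname{dist}_{G_s}(x,z)\le h(x)+1. \tag{1}$$

*Proof of Theorem 1.1.* The upper bound was derived from Lemma 1.5. For the lower bound, let $s=3r-1$. All depths are at most $r-1$, so $G_s$ has radius at most $r$ by (1). By Lemma 2.5, its treewidth is at least $3r$. The upper bound now implies that its radius is exactly $r$ and its treewidth is exactly $3r$. ∎

In the terminology of [10], every planar graph of radius $r$ is a subgraph of a planar quasi-$3r$-tree, and for $r\ge2$ the parameter $3r$ cannot be reduced.

For the diameter, paths through the apex only give a bound of about $2s/3$, which is too weak for our purposes. The key observation is that two vertices for which this route is long are close to each other inside the grid. We state this in a form that also allows us to replace the apex by a tree.

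**Lemma 3.1.** *Let $G$ be a supergraph of $T_s$ in which any two vertices of $S_1\cup S_2\cup S_3$ have distance at most $c$. Then, for all $x,y\in V(T_s)$,*
$$\operatorname{dist}_G(x,y)\le \frac{4s}{9}+\frac{2c}{3}.$$

*Proof.* Let $d=\operatorname{dist}_G(x,y)$. Walking from each of $x$ and $y$ to a nearest side gives
$$d\le h(x)+h(y)+c. \tag{2}$$

Alternatively, we can walk from $x$ to $y$ inside $T_s$. In each step, we decrease a coordinate that is too large and increase one that is too small. This takes $\sum_i\max\{x_i-y_i,0\}$ steps. Since the three differences $x_i-y_i$ sum to zero, this number equals $\max_i|x_i-y_i|$.

After permuting the coordinates and possibly exchanging $x$ and $y$, we may assume that this maximum is $x_1-y_1$. We have $x_1=s-x_2-x_3\le s-2h(x)$ and $y_1\ge h(y)$. Thus,
$$d\le s-2h(x)-h(y). \tag{3}$$

Adding twice (2) to (3) yields
$$3d\le s+h(y)+2c\le \frac{4s}{3}+2c,$$
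as required. ∎

**Corollary 3.2.** *The diameter of $G_s$ is at most $4s/9+4/3$.*

*Proof.* For two vertices of $T_s$, apply Lemma 3.1 with $c=2$. By (1), the apex is within distance $s/3+1\le 4s/9+4/3$ of every vertex. ∎

*Proof of Theorem 1.2.* Let $s=\lfloor 9D/4\rfloor-1$, which is at least 1. By Corollary 3.2, the diameter of $G_s$ is at most
$$D-\frac49+\frac43<D+1.$$
As the diameter is an integer, it is at most $D$. By Lemma 2.5, we have $\operatorname{tw}(G_s)\ge\lfloor 9D/4\rfloor$. ∎

## 4 Layered Treewidth

A bound on the diameter restricts every layering, whether or not it comes from a breadth-first search.

**Observation 4.1.** *Every layering of a connected graph $G$ of diameter at most $D$ has at most $D+1$ layers. Consequently, the layered treewidth of $G$ is at least $(\operatorname{tw}(G)+1)/(D+1)$.*

*Proof.* Every layering $\lambda$ satisfies $|\lambda(u)-\lambda(v)|\le\operatorname{dist}_G(u,v)\le D$ for all vertices $u,v$. Every tree decomposition has a bag with at least $\operatorname{tw}(G)+1$ vertices, and these are distributed over at most $D+1$ layers. ∎

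*Proof of Theorem 1.3.* The upper bound is the result of Dujmović, Morin, and Wood [5] recalled in Section 1.1.

For the lower bound, consider the triangulation $G_{17}$, which has $\binom{19}{2}+1=172$ vertices. Its treewidth is at least 18 by Lemma 2.5. Its diameter is at most $\lfloor 80/9\rfloor=8$ by Corollary 3.2. By Observation 4.1, its layered treewidth is at least $19/9>2$, and hence equal to 3.

It remains to construct examples of bounded degree. Let $s\ge3$ and $L=\lceil\log_2(3s)\rceil$. In the outer face of $T_s$, draw a rooted binary tree of height at most $L$. Its leaves are the $3s$ vertices of the outer cycle, in their cyclic order, and its inner vertices are new. Call the resulting planar graph $G_s'$.

Inner vertices of the grid have degree 6, vertices on the sides have degree at most 5, and new vertices have degree at most 3. Contracting the new vertices to a single vertex gives $G_s$. Since taking minors does not increase treewidth, $\operatorname{tw}(G_s')\ge s+1$.

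Any two vertices of the binary tree have distance at most $2L$. By Lemma 3.1, any two vertices of $T_s$ therefore have distance at most $4s/9+4L/3$ in $G_s'$. Moreover, each new vertex is within distance $2L+s/3$ of every vertex. So $G_s'$ has diameter at most $4s/9+2L$. By Observation 4.1, its layered treewidth is at least
$$\frac{s+2}{4s/9+2L+1}.$$
This tends to $9/4$ as $s\to\infty$. Hence, $G_s'$ has layered treewidth 3 for all sufficiently large $s$. ∎

The same count shows that the bound 2 cannot be recovered by allowing each bag a bounded number of exceptional vertices.

**Corollary 4.2.** *For every layering and every tree decomposition of $G_s$, some bag has the following property. At least $(s-24)/9$ of its vertices must be removed before it has at most two vertices in each layer.*

*Proof.* There are at most $4s/9+7/3$ layers by Corollary 3.2 and Observation 4.1. Some bag has at least $s+2$ vertices by Lemma 2.5. Finally, $s+2-2(4s/9+7/3)=(s-24)/9$. ∎

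## 5 Open Questions

Since the radius is at most the diameter, Theorems 1.1 and 1.2 place the maximum treewidth of a planar graph of diameter at most $D$ between $\lfloor 9D/4\rfloor$ and $3D$. A graph close to the upper bound would have to be nearly extremal for Theorem 1.1 with every vertex as the center.

**Question 1.** *What is the smallest $c$ such that planar graphs of diameter $D$ have treewidth at most $(c+o(1))D$? In particular, is $c<3$?*

For Baker's technique, the relevant quantity is the treewidth of a few consecutive layers, and the layering may be chosen freely. Theorem 1.2 shows that no choice guarantees a factor below $9/4$.

**Question 2.** *Is there an $\varepsilon>0$ such that every planar graph has a layering in which any $\ell$ consecutive layers induce a graph of treewidth at most $(3-\varepsilon)\ell+O(1)$?*

Finally, our distance estimate uses all three edge directions of the triangular grid, so it does not carry over to sparser planar graphs.

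**Question 3.** *Do bipartite planar graphs, or planar graphs of maximum degree 3, have layered treewidth at most 2?*
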